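\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\bR}{\mathbb{R}}\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}\newcommand{\bK}{\mathbb{K}}
\newcommand{\sF}{\mathscr{F}}\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}\newcommand{\sK}{\mathscr{K}}
\newcommand{\mA}{\mathsf{A}}\newcommand{\mB}{\mathsf{B}}
\newcommand{\mD}{\mathsf{D}}\newcommand{\mE}{\mathsf{E}}
\newcommand{\mU}{\mathsf{U}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\di}{\,\mathrm{d}}\newcommand{\rd}{\operatorname{rd}}
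\newcommand{\tb}{\widetilde b}\newcommand{\tr}{\widetilde r}
\newcommand{\hB}{\widehat B}

\begin{document}

\title[Diffusions, filtrations, and strong optimal controls]{Well-posed diffusions, weakly Brownian filtrations,\\ and strong optimal controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a separable filtration has the predictable representation property with respect to a Brownian motion $W$ if and only if it is generated by $W$ and a solution of a planar equation $\dot X=b(t,W,X)$, where $b$ is bounded and continuous and uniqueness in law holds from every initial point. Feller diffusions of this one form therefore exhaust the weakly Brownian filtrations. This is a converse to the Jacod--Yor theorem, and an analogue for filtrations of the Jewett--Krieger theorem.

The result determines when a stochastic basis fixed in advance supports optimal controls. Every weakly Brownian filtration is generated by the noise and the optimal control of a problem with linear dynamics and a smooth cost that is strictly convex in the action. A basis supports optimal relaxed controls for all such problems, or solutions of all stochastic differential equations with bounded continuous coefficients, exactly when it contains a copy of every weakly Brownian filtration. No separable basis does. In fact, there are a single smooth problem and a segment of initial states such that any separable basis supports an optimal relaxed control for only countably many of them.
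\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion on a stochastic basis $(\Omega,\sG_T,\bG,P)$ with horizon $T<\infty$. We study the equation
\begin{equation}\label{eq:ODE}
X_t=\int_0^t b(s,W_s,X_s)\di s
\end{equation}
for an adapted process $X$ in $\bR^2$, where $b$ is bounded and continuous. The equation is \emph{well posed} if, from each initial time and state, all solutions $(W,X)$ on all bases have the same law. In that case $(W,X)$ is a Feller diffusion. Alongside (\ref{eq:ODE}) we consider the control problem
\begin{equation}\label{eq:problem}
\text{minimize}\quad E\bigg[\int_0^T f(t,W_t,X_t,u_t)\di t\bigg],\qquad X_t=\int_0^t u_s\di s,\quad |u_t|\leqslant1 .
\end{equation}
We call $f\geqslant0$ a \emph{smooth convex cost} if it is $C^\infty$, bounded together with each of its derivatives, and strictly convex in the action $u$.

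Controls are relaxed so that optimal controls exist. The classical theory achieves this by letting the basis vary with the control \cite{EHJ}. Kotlov \cite{Kotlov} has recently constructed relaxed dynamics for all inputs at once on one fixed basis, and has shown that they are the only ones consistent with strict approximation. This leaves the question of which fixed bases support optimal controls. We answer it by finding all the filtrations that (\ref{eq:ODE}) and (\ref{eq:problem}) can force a basis to contain.

Call $(\bG,W)$ \emph{weakly Brownian} if $L^2(\sG_T)$ is separable and each of its elements has the form
\begin{equation}\label{eq:PRP}
\xi=E[\xi]+\int_0^T H_t^\top\di W_t
\end{equation}
with $H$ predictable and square integrable. Such a filtration need not be generated by $W$, nor by any other Brownian motion \cite{DFST,Tsi97}. By a theorem of Jacod and Yor \cite{JY}, a well-posed equation always generates a weakly Brownian filtration. Our main finding is that it is subject to no other restriction.

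\subsection{Main results}

A basis with a Brownian motion is \emph{universal} if every weakly Brownian pair embeds in it with the Brownian motions matched (Definition~\ref{def:embed}).

\begin{enumerate}
\item \emph{The pair $(\bG,W)$ is weakly Brownian if and only if some well-posed equation \textup{(\ref{eq:ODE})} has a $\bG$-adapted solution $X$ such that $(W,X)$ generates $\bG$} (Theorem~\ref{thm:main}).
\item \emph{For each weakly Brownian pair there is a smooth convex cost such that \textup{(\ref{eq:problem})} has an optimal relaxed control on a given basis if and only if the pair embeds in that basis} (Theorem~\ref{thm:control}).
\item \emph{A basis is universal if and only if it supports optimal relaxed controls for all problems \textup{(\ref{eq:problem})} with smooth convex cost. Equivalently, it supports solutions of all stochastic differential equations with bounded continuous coefficients. Equivalently again, it supports an optimal strict control for every problem with compact action space and bounded continuous data that has one in the weak formulation} (Theorem~\ref{thm:universal}).
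\item \emph{There are a smooth problem and a segment of initial states such that any separable basis supports optimal relaxed controls for only countably many of these states, even if the driving Brownian motion may be chosen anew for each} (Theorem~\ref{thm:size}).
\end{enumerate}

In (i), $X$ cannot in general be taken scalar (Remark~\ref{rem:sharp}). Assertion (iv) shows that no separable extension gives the dynamics of \cite{Kotlov} a general existence theory. An extension whose $L^2$-space has the dimension of the continuum does (Proposition~\ref{prop:construction}).

\subsection{Key observation}

The representation (\ref{eq:PRP}) makes it possible to let an untrusted controller reproduce a $\bG$-adapted process while denying it any influence on the law of that process. Let $X$ be a controlled state, and write a bounded test variable as $\phi(W_t,X_t)=m_0+\int_0^TH^\top\di W$. Ask an arbitrary controller, on an arbitrary basis, to announce an integrand $H'$ along with its control. If its state is $X'$, charge it
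$$
c=\Big|\phi(W_t,X'_t)-m_0-\int_0^T H'^\top\di W\Big|.
$$
The honest controller pays nothing, and every controller satisfies $|E[\phi(W_t,X'_t)]-m_0|\leqslant E[c]$.

After discretization, dynamic programming turns a bound on $E[c]$ into a pathwise rule: overrule the controller whenever its accumulated regret would exceed a small budget. The honest controller is rarely overruled. The rule is a finite automaton, and we write it into the fine structure of a planar vector field. The controller then needs only a very small force to pass its announcements to the field. We repeat the construction for further tests with ever smaller forces. In the limit the controller disappears, and an equation with a unique law remains.

\subsection{Relation to existing work}

Equations that are unique in law but have no strong solution go back to Tanaka, Tsirelson \cite{Tsi75} and, for continuous coefficients, Barlow \cite{Barlow}. Recent examples include one arising from a control problem \cite{CR} and others with additive noise \cite{HR}. Weakly Brownian filtrations generated by no Brownian motion were found by Dubins, Feldman, Smorodinsky and Tsirelson \cite{DFST}, by Tsirelson \cite{Tsi97} and by Warren \cite{Warren}. Beiglb\"ock and Lacker \cite{BL} show that adapted couplings are dense among causal ones, and that in continuous time they do not account for all extreme points. These works exhibit particular filtrations. We know of no earlier result that realizes an arbitrary weakly Brownian filtration by a finite-dimensional equation with continuous coefficients.

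Hoover and Keisler \cite{HK} proved that saturated adapted spaces carry solutions of a large class of stochastic equations. The sufficiency of universality in (iii) is in the same spirit, and the new part is its necessity. Keisler and Sun \cite{KS} proved converses of this type for probability spaces without a filtration. Hoover \cite{Hoover} recovers the adapted law of a driving martingale from an equation with many solution laws.

The model for (i) is the theorem of Jewett \cite{Jewett} and Krieger \cite{Krieger} that every ergodic transformation has a uniquely ergodic topological model. Extremality plays the role of ergodicity here, and well-posedness that of unique ergodicity. We also borrow from them the strategy of successive small modifications of a generator. Enforcing an expectation through an auxiliary controlled martingale is familiar from stochastic target problems \cite{BET}, and the simulation of automata by differential equations is classical; see \cite{Branicky}.

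\subsection{Structure of paper}

Section~\ref{sec:2} collects facts on filtrations, introduces tubes, and analyzes the overruling rule in a finite game (Lemma~\ref{lem:guard}). Section~\ref{sec:3} builds this game into a vector field (Proposition~\ref{prop:refine}). Section~\ref{sec:4} iterates the construction and proves (i). Section~\ref{sec:5} proves (ii)--(iv), and Section~\ref{sec:6} records what remains open.

\subsection{Notation and conventions}

Filtrations are complete and right-continuous, and generated filtrations are augmented accordingly. We write $\bH\hookrightarrow\bK$ if $\bH\subset\bK$ and $\bH$ is \emph{immersed} in $\bK$, meaning that $\bH$-martingales are $\bK$-martingales. Equivalently, $E[F\,|\,\sH_T]$ is $\sH_t$-measurable whenever $F$ is bounded and $\sK_t$-measurable. The standard basis of $\bR^2$ is $\epsilon_1,\epsilon_2$, and $z^k$ is the $k$th coordinate of a vector $z$. We use $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm, and $\|\cdot\|_\infty$ for the supremum norm of a path. The total variation distance is $\sup_A|\mu(A)-\mu'(A)|$. A time is \emph{dyadic} if it is a dyadic rational multiple of $T$.

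\section{Bases, tubes, and a finite game}\label{sec:2}

We fix terminology and prepare the two devices used in the main construction.

\subsection{Driven bases}

A \emph{driven basis} $(\bF,W)$ is a filtered probability space with a $d$-dimensional $\bF$-Brownian motion null at zero.

\begin{definition}\label{def:embed}
A driven basis $(\bG,W)$ \emph{embeds} in $(\bF,W')$ if there is a measure-preserving homomorphism from the measure algebra of $\sG_T$ to that of $\sF_T$ which, for each $t$, maps $\sG_t$ into $\sF_t$ and carries $W_t$ to $W'_t$. A driven basis is \emph{universal} if all weakly Brownian pairs embed in it.
\end{definition}

Suppose $\bG$ is generated by $W$ and a continuous process $Z$ with values in a Polish space. An embedding then amounts to a continuous $\bF$-adapted $Z'$ such that $(W',Z')$ has the law of $(W,Z)$.

We use the Jacod--Yor theorem in the following form; see \cite{JY} and \cite[Chapter~XI]{Jacod}.

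\begin{lemma}\label{lem:JY}
If \textup{(\ref{eq:PRP})} fails for some square-integrable variable on a driven basis $(\bF,W)$, then $P=(P_1+P_2)/2$ for two distinct probabilities on $\sF_T$ under which $W$ is an $\bF$-Brownian motion.
\end{lemma}

The next fact is also standard.

\begin{lemma}\label{lem:product}
Let $\bH\hookrightarrow\bK^i$ for all $i$ in some index set, and let the $\sK^i_T$ be conditionally independent given $\sH_T$. Then each $\bK^i$ is immersed in $\bigvee_j\bK^j$.
\end{lemma}

\begin{proof}
For finitely many bounded $\sK^j_t$-measurable $F_j$, we have $E[\prod_jF_j\,|\,\sK^i_T]=F_i\prod_{j\neq i}E[F_j\,|\,\sH_T]$, which is $\sK^i_t$-measurable. Conclude by a monotone class argument and right limits.
\end{proof}

Put $\mE=[0,T]\times\bR^d\times\bR^2$. A \emph{solution of \textup{(\ref{eq:ODE})} from $e=(s,w,x)\in\mE$} is a pair $(B,Y)$ on some filtered space, indexed by $[s,T]$, where $B$ is a Brownian motion with $B_s=w$, $Y$ is adapted, and $Y_t=x+\int_s^tb(t',B_{t'},Y_{t'})\di t'$. The laws of such pairs are the solutions of the martingale problem for $\frac12\Delta_w+b\cdot\nabla_x$. For bounded continuous $b$, solutions exist from every $e$. If the one-dimensional time marginals are unique from every $e$, then the equation is well posed and its solutions are strong Markov \cite[Sections~6.1--6.2]{SV}. By tightness and uniqueness, their law then depends continuously on the initial state.

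\subsection{Tubes}

From here until the end of Section~\ref{sec:3}, fix a weakly Brownian pair $(\bG,W)$, called the \emph{ground basis}.

Let $b:\mE\to\bR^2$ and $r:\mE\to[0,\infty)$ be bounded Borel functions, Lipschitz in $x$ uniformly in $(t,w)$. A \emph{trajectory} of $(b,r)$ from $e=(s,w,x)$ is a pair $(B,Y)$ on some filtered space, where $B$ is a Brownian motion, $(B_s,Y_s)=(w,x)$, and
\begin{equation}\label{eq:traj}
\dot Y_t=b(t,B_t,Y_t)+r(t,B_t,Y_t)\,u_t
\end{equation}
for a predictable \emph{control} $u$ with $|u|\leqslant1$. Given $B$ and $u$, equation (\ref{eq:traj}) determines $Y$ path by path. We call $Y$ a \emph{ground trajectory} if it is defined on the ground basis with $B=W$ and $e=(0,0,0)$, and $|u|\leqslant1/2$.

\begin{definition}
The pair $(b,r)$ is a \emph{tube} if $b$ and $r$ are bounded and Lipschitz on $\mE$ and $\inf r>0$. A tube $(b',r')$ \emph{refines} $(b,r)$ if $|b'-b|+r'\leqslant r$.
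\end{definition}

\subsection{A guarded finite game}

Let $\mD$ and $\mA$ be finite sets of \emph{increments} and \emph{actions}, let $\mu$ be a probability on $\mD$, and let $J\geqslant1$. A \emph{word} of length $j\leqslant J$ is an element of $(\mD\times\mA)^j$. We write $\emptyset$ for the empty word and $(p,\delta,a)$ for the word $p$ followed by the letter $(\delta,a)$.

Given a cost $c$ with values in $[0,4]$ on the words of length $J$, put $Q=c$ on these words and define backward
$$
V(p,\delta)=\min_{a\in\mA}Q(p,\delta,a),\qquad Q(p)=\sum_{\delta\in\mD}\mu(\delta)V(p,\delta).
$$
The \emph{regret} is defined by $R(\emptyset)=0$ and $R(p,\delta,a)=R(p)+Q(p,\delta,a)-V(p,\delta)$. It does not decrease along a word.

For $\theta\in(0,1)$, the \emph{guard} $\Gamma$ maps words to words as follows. Set $\Gamma\emptyset=\emptyset$. If $R(\Gamma n,\delta,a)\leqslant\theta$, set $\Gamma(n,\delta,a)=(\Gamma n,\delta,a)$. Otherwise set $\Gamma(n,\delta,a)=(\Gamma n,\delta,a^*)$, where $a^*$ is a fixed minimizer in $V(\Gamma n,\delta)$. Thus $\Gamma$ preserves increments and commutes with taking prefixes. Moreover $R\circ\Gamma\leqslant\theta$, and $\Gamma n=n$ whenever $R(n)\leqslant\theta$.

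Let $N$ be a random word of length $J$ with prefixes $N_i$, and let $n$ have length $j$. We say $N$ is \emph{$\alpha$-fair after $n$} if $N_j=n$ and, for $j\leqslant i<J$, the law of the $(i+1)$st increment given $N_i$ is within $\alpha/J$ of $\mu$ in total variation. Nothing is assumed about the actions.

\begin{lemma}\label{lem:guard}
\begin{enumerate}
\item If $N$ is $\alpha$-fair after $n$, then $E[c(\Gamma N)]\leqslant Q(\Gamma n)+\theta+4\alpha$.
\item If $N$ is $\alpha$-fair after $\emptyset$, then $\Gamma N=N$ and $\max_iQ(N_i)\leqslant\theta$ outside an event of probability at most $2(E[c(N)]+4\alpha)/\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $G=Q-R$ satisfies $G(p,\delta,a)-G(p)=V(p,\delta)-Q(p)$. This difference does not depend on $a$. As a function of $\delta$, it has $\mu$-mean zero and oscillation at most $4$. Hence $G(N_i)$ and $G(\Gamma N_i)$ are martingales up to a drift of at most $4\alpha/J$ per step. In (i), this gives
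$$
E[c(\Gamma N)]=E[G(\Gamma N)]+E[R(\Gamma N)]\leqslant Q(\Gamma n)+4\alpha+\theta .
$$
In (ii), it gives $E[Q(N_\nu)+R(N)-R(N_\nu)]\leqslant E[c(N)]+4\alpha$ for each stopping time $\nu\leqslant J$. Take first $\nu=0$, and then $\nu=\min\{i:Q(N_i)>\theta\}\wedge J$. Markov's inequality bounds each of $P[R(N)>\theta]$ and $P[\max_iQ(N_i)>\theta]$ by $(E[c(N)]+4\alpha)/\theta$.
\end{proof}

\section{Refinement of tubes}\label{sec:3}

A tube can be narrowed until no control has much effect on a given expectation, whatever the initial point, while a given ground trajectory is only slightly perturbed. This is the inductive step for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:refine}
Let $X$ be a ground trajectory of a tube $(b,r)$. Let $\varepsilon>0$, let $t_*\in(0,T]$ be dyadic, and let $\phi:\bR^{d+2}\to[-1,1]$ be Lipschitz. There is a tube $(b',r')$ refining $(b,r)$, with $r'\leqslant\varepsilon$, such that
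\begin{enumerate}
\item some ground trajectory $X'$ of $(b',r')$ satisfies $E[\|X'-X\|_\infty]\leqslant\varepsilon$;
\item for each $e=(s,w,x)\in\mE$ with $s\leqslant t_*$, the values of $E[\phi(B_{t_*},Y_{t_*})]$ for any two trajectories of $(b',r')$ from $e$ differ by at most $\varepsilon$.
\end{enumerate}
\end{proposition}

The proof takes up this section. Fix $\theta\in(0,1)$, to be chosen at the end.

\subsection{The game and the honest word}

Let $u$ be the control of $X$. By (\ref{eq:PRP}), $\phi(W_{t_*},X_{t_*})=M_T$ for a martingale $M=m_0+\int_0^\cdot H^\top\di W$ with $|M|\leqslant1$. Approximate $(u,H)$ in $L^2(P\otimes\mathrm{d}t)$ by a process $(u^\circ,H^\circ)$ with values in a finite set $\mA\subset\{|u|\leqslant1/2\}\times\bR^d$. We require that, on each interval $(s',s'']$ of some finite dyadic partition, it be constant and $\sG_{s'}$-measurable. Let $X^\circ$ be the ground trajectory of $(b,r)$ with control $u^\circ$, and let $M^\circ=m_0+\int_0^\cdot (H^\circ)^\top\di W$. By the Gr\"onwall and Doob inequalities, we may assume
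\begin{equation}\label{eq:honest}
E[\|X^\circ-X\|_\infty]\leqslant\theta,\qquad E\big[|\phi(W_{t_*},X^\circ_{t_*})-M^\circ_T|\big]+4P\big[\|M^\circ\|_\infty\geqslant3/2\big]\leqslant\theta^2 .
\end{equation}

Let $J$ be a large power of two, and set
$$
h=T/J,\quad t_i=ih,\quad j_*=t_*/h,\quad \gamma=h^{1/3},\quad\kappa=h^2,\quad\varsigma=h^4,\quad\tau=h^{10}.
$$
The symbols $o$ and $O$ refer to $h\to0$, and $h$ is always taken small enough. These bounds may depend on the data fixed so far, including $\theta$ and $\mA$. They are uniform over words, initial points, bases and controls.

Let $q:\bR^d\to\kappa\bZ^d$ round each coordinate to the nearest multiple of $\kappa$, with ties rounded up. Put $\mD=\{\delta\in\kappa\bZ^d:|\delta|\leqslant\gamma\}$ and $\bar q(z)=q(z)1_{\{q(z)\in\mD\}}$. Let $\mu$ be the law of $\bar q(W_h)$, which is centered by symmetry.

Suppose $B$ is an $\bF$-Brownian motion, $S\in[t_i,t_i+2\tau]$ is a stopping time, and $\widehat w$ is $\sF_S$-measurable with $|B_S-\widehat w|_\infty\leqslant2\kappa$. Comparing Gaussian laws gives, in total variation,
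\begin{equation}\label{eq:TV}
\operatorname{dist}\big(\operatorname{Law}(\bar q(B_{t_{i+1}}-\widehat w)\,|\,\sF_S),\mu\big)=O(\kappa h^{-1/2}+\tau/h)=o(1/J).
\end{equation}

Consider a word $p=((\delta_i,a_i))_{1\leqslant i\leqslant j}$, and write $a_i=(u_i,H_i)$. Start from $m_0$ and from $u_0,H_0,w_0,x_0$ all equal to zero, and define
\begin{equation}\label{eq:euler}
\begin{aligned}
v_i&=b(t_i,w_i,x_i)+r(t_i,w_i,x_i)u_i, & w_{i+1}&=w_i+\delta_{i+1},\\
x_{i+1}&=x_i+hv_i, & m_{i+1}&=m_i+1_{\{|m_i|\leqslant2\}}H_i^\top\delta_{i+1}.
\end{aligned}
\end{equation}
Since $|H_i^\top\delta_{i+1}|\leqslant1$, we have $|m_i|\leqslant3$. For words of length $J$, the cost
$$
c(p)=|\phi(w_{j_*},x_{j_*})-m_J|
$$
therefore lies in $[0,4]$. It determines $Q$ and the guard $\Gamma$. For a word $n$ of length $j$, let $w[n],x[n],v[n],m[n]$ be the values $w_j,x_j,v_j,m_j$ computed from the \emph{guarded} word $\Gamma n$. Call $n$ \emph{good} if $Q(\Gamma n)\leqslant\theta$.

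The \emph{honest word} $N^\circ$ has the letters
$$
\delta^\circ_i=\bar q\big(W_{t_i}-q(W_{t_{i-1}})\big),\qquad a^\circ_i=(u^\circ_{t_i},H^\circ_{t_i}),\qquad1\leqslant i\leqslant J.
$$
The action $a_i^\circ$ is $\sG_{t_{i-1}}$-measurable.

\begin{lemma}\label{lem:honest}
Let $x_i^\circ$ be computed from $N^\circ$ by \textup{(\ref{eq:euler})}. Then $E[\max_i|x^\circ_i-X^\circ_{t_i}|]=o(1)$. With probability at least $1-2\theta-o(1)$, $\Gamma N^\circ=N^\circ$ and all prefixes of $N^\circ$ are good.
\end{lemma}

\begin{proof}
Fix a path on which $W$ is H\"older continuous of order $9/20$. For small $h$ the truncation in $\bar q$ is inactive, so that $w_i=q(W_{t_i})$. Except for a bounded number of indices $i$, the action used in step $i$ of (\ref{eq:euler}) is the value of $(u^\circ,H^\circ)$ on $(t_i,t_{i+1}]$. Thus $(x_i^\circ)$ is a convergent Euler scheme for $X^\circ$, and the first claim follows by bounded convergence.

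For the same reason, the sums $m_0+\sum_{l<i}H_l^\top\delta_{l+1}$ differ from $M^\circ_{t_i}$ by $O(\gamma+J\kappa)$. Hence $m_J\to M^\circ_T$ on $\{\|M^\circ\|_\infty<3/2\}$, and (\ref{eq:honest}) gives $E[c(N^\circ)]\leqslant\theta^2+o(1)$. By (\ref{eq:TV}), $N^\circ$ is $o(1)$-fair after $\emptyset$. Apply Lemma~\ref{lem:guard}(ii).
\end{proof}

\subsection{The vector field}

Each word is assigned a line in space-time. A controller announces an action through a horizontal offset from the current line. The field reads this offset together with the Brownian increment, and moves the state vertically to the next line.

\emph{Reading.} Identify $\mA$ with $\bZ/K\bZ$, where $K$ is its cardinality, and fix an injection $\iota:\mD\times\mA\to[0,1]$. For $(z,y)\in\bR^d\times\bR$, define
$$
\rd(z,y)=\big(\bar q(z),\ \lfloor y+z^1+\tfrac12\rfloor\bmod K\big)\in\mD\times\mA .
$$
The term $z^1$ prevents a controller from placing $y$ on the boundary between two readings. For $\rho>0$, call $(z,y)$ \emph{$\rho$-safe} if each $z^k$ is at distance at least $\rho$ from $\kappa(\bZ+\frac12)$, and $y+z^1$ is at distance at least $\rho$ from $\bZ+\frac12$. Two $\varsigma$-safe points with different readings are at least $\varsigma$ apart. So there is a Lipschitz function $F:\bR^{d+1}\to[0,1]$ equal to $\iota\circ\rd$ at all $\varsigma$-safe points.

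\emph{Lines.} Partition $[0,T]$ into $I_0=[0,t_1+\tau)$, the intervals $I_j=[t_j+\tau,t_{j+1}+\tau)$ for $1\leqslant j\leqslant J-2$, and $I_{J-1}=[t_{J-1}+\tau,T]$. For $j<J$, we choose $\lambda_j\in(0,h\tau]$ and affine maps $\ell_n:\overline{I_j}\to\bR^2$, indexed by the words $n$ of length $j$, such that $\ell_\emptyset(0)=0$ and
\begin{gather}
|\dot\ell_n-v[n]|\leqslant h,\qquad |\ell_n-\ell_{n'}|\geqslant7\lambda_j\ \text{ on }\overline{I_j}\text{ for }n\neq n',\label{eq:lines}\\
\ell_{(n,\delta,a)}(t_{j+1}+\tau)=\ell_n(t_{j+1}+\tau)+\lambda_j\,\iota(\delta,a)\,\epsilon_2\qquad(j\leqslant J-2).\label{eq:branch}
\end{gather}
This is possible by induction on $j$. The starting points prescribed by (\ref{eq:branch}) are distinct. Two lines with distinct starting points can meet only if the difference of their velocities is parallel to the difference of these points, which in the plane is a Lebesgue-null condition. We may thus choose velocities for which the finitely many lines are disjoint, and then choose the next $\lambda_j$ small enough. Summing the errors of the individual steps gives
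\begin{equation}\label{eq:near}
|\ell_n(t)-x[n]|=O(h),\qquad t\in I_j .
\end{equation}

\emph{Coefficients.} Put $\lambda=\min_j\lambda_j$ and $\upsilon=\lambda\tau/(2K)$. Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$. For $t\in I_j$, with sums over the words of length $j$, define
\begin{align*}
\chi_n&=\chi\Big(\frac{|w-w[n]|}{\gamma}\Big)\,\chi\Big(\frac{|x-\ell_n(t)|}{2\lambda_j}\Big),\\
\tb&=b+\sum_n\chi_n\cdot\bigg(\dot\ell_n+1_{\{t>t_{j+1}\}}\frac{\lambda_j}{\tau}\,F\Big(w-w[n],\frac{(x-\ell_n(t))^1}{\upsilon}\Big)\epsilon_2-b\bigg),\\
\tr&=\lambda\,1_{[t_j+\tau,\,t_j+2\tau]}(t)\sum_{n\text{ good}}\chi\Big(\frac{|w-w[n]|_\infty}{\kappa}\Big)\,\chi\Big(\frac{4|x-\ell_n(t)|}{\lambda}\Big).
\end{align*}
By (\ref{eq:lines}), each sum has at most one nonzero term at any point. Where $\chi_n\neq0$, the point $(t,w,x)$ is within $O(\gamma)$ of $(t_j,w[n],x[n])$. Since $|u_j|\leqslant1/2$ in (\ref{eq:euler}) and $\lambda_j/\tau\leqslant h$, we obtain, uniformly on $\mE$,
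\begin{equation}\label{eq:inside}
|\tb-b|\leqslant r/2+o(1),\qquad 0\leqslant\tr\leqslant\lambda=o(1).
\end{equation}
For a word $n$ of length $j<J$, set
$$
O_n=\big\{(t,w,x):t\in I_j,\ t\leqslant t_j+2\tau,\ |w-w[n]|_\infty\leqslant2\kappa,\ |x-\ell_n(t)|\leqslant\lambda/2\big\}.
$$
These sets are compact and pairwise disjoint, and $\tr$ vanishes outside the union of the $O_n$ with $n$ good.

\subsection{Trajectories play the game}

Let $(B,Y)$ be a trajectory of $(\tb,\tr)$ with control $u$, in a filtration $\bF$. Let $n$ be a word of length $j<J$, let $S$ be a stopping time, and let $A\in\sF_S$ be a non-null event on which $(S,B_S,Y_S)\in O_n$. Put $\hB_j=w[n]$, and $\hB_i=q(B_{t_i})$ for $i>j$. On $A$, define a random word $N$ by $N_j=n$ and, for $j\leqslant i<J$,
\begin{equation}\label{eq:word}
y_i=\upsilon^{-1}\big(Y_{t_i+2\tau}-\ell_{N_i}(t_i+2\tau)\big)^1,\qquad N_{i+1}=\big(N_i,\rd(B_{t_{i+1}}-\hB_i,y_i)\big).
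\end{equation}

\begin{lemma}\label{lem:track}
Under $P[\,\cdot\,|A]$, the word $N$ is $o(1)$-fair after $n$. With probability $1-o(1)$, $B$ oscillates by at most $\varsigma$ on each subinterval of $[S,T]$ of length $2\tau$, and the following hold for all $j\leqslant i<J$ and all $t\in I_i$ with $t\geqslant S$:
\begin{gather}
w[N_i]=\hB_i,\qquad|B_t-\hB_i|\leqslant\gamma,\qquad|Y_t-x[N_i]|=O(h),\label{eq:track}\\
Y_t-\ell_{N_i}(t)=Y_S-\ell_n(S)+\int_S^t\tr(t',B_{t'},Y_{t'})\,u_{t'}\di t'\qquad\text{if }t\leqslant t_{i+1}.\label{eq:offset}
\end{gather}
\end{lemma}

\begin{proof}
The prefix $N_i$ is $\sF_{S\vee t_i}$-measurable, so fairness follows from (\ref{eq:TV}).

\emph{Step 1. The favorable event.} Require that, after time $S$, $B$ oscillate by at most $\gamma/2$ on intervals of length $2h$ and by at most $\varsigma$ on intervals of length $2\tau$. This has probability $1-o(1)$, by H\"older continuity of order $9/20$. Require also that all the points $(B_{t_{i+1}}-\hB_i,y_i)$ be $2\varsigma$-safe. Given $\sF_{t_i+2\tau}$, the variables $\hB_i$ and $y_i$ are known and $B_{t_{i+1}}$ is Gaussian with covariance $(h-2\tau)I_d$. The $i$th point is therefore unsafe with probability $O(\varsigma/\kappa+\varsigma h^{-1/2})=O(h^2)$, and these probabilities sum to $O(h)$.

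Work on the event that all these requirements hold. Then $|B_t-\hB_i|\leqslant\gamma$ for the times in question, and $\hB_{i+1}-\hB_i\in\mD$. Consequently $w[N_i]=\hB_i$.

\emph{Step 2. Induction over the intervals.} The right side of (\ref{eq:offset}) always has norm at most $\lambda/2+\lambda J\tau<\lambda$. Suppose (\ref{eq:offset}) holds at the first time $t\geqslant S$ in $I_i$, as it does for $i=j$. As long as $|Y_t-\ell_{N_i}(t)|\leqslant2\lambda_i$, we have $\chi_{N_i}=1$, so that
$$
\frac{\mathrm d}{\mathrm dt}\big(Y_t-\ell_{N_i}(t)\big)=\tr\,u_t+1_{\{t>t_{i+1}\}}\frac{\lambda_i}{\tau}F\,\epsilon_2 .
$$
This keeps $|Y_t-\ell_{N_i}(t)|$ strictly below $\lambda+\lambda_i\leqslant2\lambda_i$. By continuity, the equation holds on the rest of $I_i$. We obtain (\ref{eq:offset}), and also (\ref{eq:track}) in view of (\ref{eq:near}).

Let $i\leqslant J-2$ and $t_{i+1}<t<t_{i+1}+\tau$. Since $\tr$ vanishes in $I_i$ after $t_i+2\tau$, the argument of $F$ is $(B_t-\hB_i,y_i)$. This point is $\varsigma$-safe and has the same reading as at time $t_{i+1}$. So $F=\iota(\delta,a)$, where $(\delta,a)$ is the last letter of $N_{i+1}$. The resulting displacement $\lambda_i\iota(\delta,a)\epsilon_2$ is the one in (\ref{eq:branch}). Hence (\ref{eq:offset}) holds at the start of $I_{i+1}$.
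\end{proof}

\begin{lemma}\label{lem:rigid}
For each $e=(s,w,x)\in\mE$ with $s\leqslant t_*$, there is a number $\Lambda(e)$ such that all trajectories of $(\tb,\tr)$ from $e$ satisfy $|E[\phi(B_{t_*},Y_{t_*})]-\Lambda(e)|\leqslant2\theta+o(1)$.
\end{lemma}

\begin{proof}
Let $Y^0$ be the trajectory from $e$ with the same $B$ and with control zero. It is a nonanticipative function of $B$. Let $S$ be the minimum of $t_*$ and the first time at which $(t,B_t,Y^0_t)$ belongs to some $O_n$ with $n$ good. Before $S$, $\tr$ vanishes along $Y^0$. Uniqueness for (\ref{eq:traj}) gives $Y=Y^0$ on $[s,S]$.

For good $n$, let $A_n=\{S<t_*,\ (S,B_S,Y^0_S)\in O_n\}$. These events partition $\{S<t_*\}$. If $A_n$ is not null, then $n$ has length less than $j_*$, and we apply Lemma~\ref{lem:track} with $A=A_n$. We have $t_*\in I_{j_*-1}$, and one step of (\ref{eq:euler}) moves $(w_i,x_i)$ by $O(\gamma)$. Thus (\ref{eq:track}) yields
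$$
E[\phi(B_{t_*},Y_{t_*})\,|\,A_n]=E\big[\phi(w[N_{j_*}],x[N_{j_*}])\,\big|\,A_n\big]+o(1).
$$
The increments of $m_i$ in (\ref{eq:euler}) are bounded by $1$ and have $\mu$-mean zero, so fairness gives $E[m[N]\,|\,A_n]=m[n]+o(1)$. By the definition of $c$ and Lemma~\ref{lem:guard}(i),
$$
\big|E[\phi(B_{t_*},Y_{t_*})\,|\,A_n]-m[n]\big|\leqslant E[c(\Gamma N)\,|\,A_n]+o(1)\leqslant2\theta+o(1).
$$
The claim follows with
$$
\Lambda(e)=E\big[\phi(B_{t_*},Y^0_{t_*})1_{\{S=t_*\}}\big]+\sum_{n\text{ good}}m[n]P[A_n],
$$
which depends neither on the basis nor on the control.
\end{proof}

\begin{lemma}\label{lem:ground}
Some ground trajectory $\widetilde X$ of $(\tb,\tr)$ satisfies $E[\|\widetilde X-X\|_\infty]\leqslant(1+2C)\theta+o(1)$, where $C=2T\sup(|b|+r)$.
\end{lemma}

\begin{proof}
Define $k_i\in\{0,\dots,K-1\}$ recursively by $k_0+\dots+k_i\equiv a^\circ_{i+1}$ modulo $K$. Then $k_i$ is $\sG_{t_i}$-measurable. Let $\widetilde X$ be the ground trajectory whose control equals $k_i\epsilon_1/(2K)$ on $(t_i,t_{i+1}]$. Apply Lemma~\ref{lem:track} with $n=\emptyset$ and $S=0$, and intersect its event with that of Lemma~\ref{lem:honest}. The intersection has probability at least $1-2\theta-o(1)$. We claim that $N=N^\circ$ on it.

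The two words have the same increments. Suppose $N_i=N_i^\circ$, and let $l\leqslant i$ and $t\in[t_l+\tau,t_l+2\tau]$. The word $N_l$ is good, and $|W_t-w[N_l]|_\infty\leqslant\kappa/2+\varsigma\leqslant\kappa$. By (\ref{eq:offset}), $|\widetilde X_t-\ell_{N_l}(t)|\leqslant\lambda J\tau\leqslant\lambda/4$. Hence $\tr=\lambda$ along the trajectory at these times, and (\ref{eq:offset}) gives $y_i=k_0+\dots+k_i$. Since $|W_{t_{i+1}}-w[N_i]|\leqslant\gamma<1/2$, the action read in (\ref{eq:word}) is $a^\circ_{i+1}$. This proves the claim.

On the same event, $x[N_i]=x_i^\circ$, so $\|\widetilde X-X^\circ\|_\infty\leqslant\max_i|x_i^\circ-X^\circ_{t_i}|+O(h)$ by (\ref{eq:track}). On its complement, $\|\widetilde X-X^\circ\|_\infty\leqslant C$ by (\ref{eq:inside}). Conclude with Lemma~\ref{lem:honest} and (\ref{eq:honest}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
Choose $\theta$, and then $h$, so that the bounds in Lemmas~\ref{lem:rigid} and~\ref{lem:ground} are at most $\varepsilon/4$. By (\ref{eq:inside}), we may also arrange that $|\tb-b|+\tr\leqslant3r/4$ and $\tr\leqslant\varepsilon/2$.

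It remains to turn $(\tb,\tr)$ into a tube. Let $\mathcal T$ be the finite set of times $t_j$, $t_j+\tau$ and $t_j+2\tau$. Both functions are bounded, and they are Lipschitz in $(t,w,x)$ between consecutive points of $\mathcal T$. For $\zeta>0$, put
$$
\psi(t)=\min\{1,\operatorname{dist}(t,\mathcal T)/\zeta\},\qquad b'=b+\psi\,(\tb-b),\qquad r'=\psi\,\tr+\zeta .
$$
For small $\zeta$, this is a tube that refines $(b,r)$ and has $r'\leqslant\varepsilon$. Moreover,
$$
\int_0^T\sup_{w,x}\big(|b'-\tb|+|r'-\tr|\big)(t,w,x)\di t\longrightarrow0\qquad\text{as }\zeta\to0 .
$$
Apply Gr\"onwall's inequality with the Lipschitz constant of $(\tb,\tr)$ in $x$, which does not depend on $\zeta$. It shows that trajectories of $(b',r')$ and $(\tb,\tr)$ with the same $e$, $B$ and $u$ are uniformly close. The bound is deterministic, independent of $e$, $B$ and $u$, and tends to zero with $\zeta$. Both assertions follow for small $\zeta$.
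\end{proof}

\section{Realization by well-posed diffusions}\label{sec:4}

We alternate Proposition~\ref{prop:refine} with small perturbations that record events of $\bG$ in the trajectory.

\begin{theorem}\label{thm:main}
A driven basis $(\bG,W)$ is weakly Brownian if and only if there are a bounded continuous $b:\mE\to\bR^2$ and a $\bG$-adapted solution $X$ of \textup{(\ref{eq:ODE})} such that the equation is well posed and $(W,X)$ generates $\bG$. In this case $b$ can be chosen uniformly continuous and arbitrarily small in the supremum norm.
\end{theorem}

\begin{proof}
Suppose $b$ and $X$ exist. Then $L^2(\sG_T)$ is separable. If $P=(P_1+P_2)/2$ and $W$ is a $\bG$-Brownian motion under each $P_i$, then $(W,X)$ solves (\ref{eq:ODE}) under each $P_i$. Well-posedness gives $P_1=P_2$, and Lemma~\ref{lem:JY} gives (\ref{eq:PRP}).

Conversely, let $(\bG,W)$ be weakly Brownian.

\emph{Step 1. The recursion.} Fix a countable family of Lipschitz functions $\bR^{d+2}\to[-1,1]$ that determines probability measures. Let $(t^*_k,\phi_k)_{k\geqslant1}$ list, each infinitely often, the pairs made of a dyadic time in $(0,T]$ and a member of this family. Let $(s_k,G_k)_{k\geqslant1}$ list, each infinitely often, the pairs made of a dyadic time $s<T$ and a member of a countable dense subset of the measure algebra of $\sG_s$.

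Let $\mathcal X$ be the Banach space of continuous $\bG$-adapted processes in $\bR^2$ with finite norm $E[\|\cdot\|_\infty]$. We construct tubes $(b_k,r_k)$, each refining its predecessor, with ground trajectories $X^k$. We also construct nested closed balls $\mathcal B_k\subset\mathcal X$, centered at $X^k$, with radii in $(0,2^{-k}]$. Start with $b_0=0$, any constant $r_0>0$, $X^0=0$, and the unit ball $\mathcal B_0$.

Given stage $k-1$, change the control of $X^{k-1}$ to $\frac121_{G_k}\epsilon_1$ on an interval $(s_k,s_k']\subset[0,T]$ of length at most $1/k$. If this interval is short enough, the new ground trajectory $\overline X$ lies in the interior of $\mathcal B_{k-1}$. Since $r_{k-1}>0$, the control can be recovered from (\ref{eq:traj}). So $1_{G_k}$ is a.s.\ a Borel function of the path of $(W,\overline X)$ on $[0,s_k']$. Hence there is a bounded Lipschitz functional $\Psi_k$ of paths on $[0,s'_k]$ such that
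\begin{equation}\label{eq:record}
E\big[|1_{G_k}-\Psi_k(W,Z)|\big]<1/k
\end{equation}
holds for $Z=\overline X$. It then holds for all $Z$ in an open neighborhood of $\overline X$ contained in $\mathcal B_{k-1}$. Apply Proposition~\ref{prop:refine} to $(b_{k-1},r_{k-1})$, $\overline X$ and $(t_k^*,\phi_k)$, with $\varepsilon\leqslant1/k$ so small that the new ground trajectory lies in this neighborhood. This defines $(b_k,r_k)$ and $X^k$. Choose $\mathcal B_k$ inside the same neighborhood.

\emph{Step 2. The limit.} For $l>k\geqslant1$ we have $|b_l-b_k|\leqslant r_k\leqslant1/k$. Thus $b_k$ converges uniformly to a uniformly continuous $b$, with $|b-b_k|\leqslant r_k$ for all $k\geqslant0$. In particular $|b|\leqslant r_0$. The $X^k$ converge in $\mathcal X$ to some $X\in\bigcap_k\mathcal B_k$. Since $|X^k_t-\int_0^tb(s,W_s,X^k_s)\di s|\leqslant2T/k$, the limit $X$ solves (\ref{eq:ODE}).

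\emph{Step 3. Well-posedness.} As $|b-b_k|\leqslant r_k$, each solution from $e=(s,w,x)$ is a trajectory of every tube $(b_k,r_k)$. For two such solutions, Proposition~\ref{prop:refine}(ii) shows that the expectations of $\phi_k$ at time $t_k^*$ differ by at most $1/k$, provided $t^*_k\geqslant s$. Each pair occurs infinitely often, so the marginals agree at all dyadic times. By continuity they agree at all times. Since $e$ is arbitrary, the equation is well posed.

\emph{Step 4. Generation.} Let $\bH\subset\bG$ be generated by $(W,X)$. Inequality (\ref{eq:record}) holds with $Z=X$ for every $k$. So for each listed pair $(s,G)$, the event $G$ belongs to $\sH_{s'}$ for all $s'>s$, and hence to $\sH_s$. By density and right-continuity, $\sG_t=\sH_t$ for $t<T$. Finally, $\sG_T=\bigvee_{t<T}\sG_t$, because all square-integrable $\bG$-martingales are continuous.
\end{proof}

\begin{remark}\label{rem:sharp}
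The theorem fails for scalar $X$. In that case the maximal solution of (\ref{eq:ODE}) is a nonanticipative function of $W$, so a well-posed equation generates only the filtration of $W$. The same is true in any dimension if $b$ is Lipschitz in $x$. Degeneracy of the additive noise is needed too, since a bounded Markovian drift with nondegenerate additive noise has a strong solution \cite{Ver}.
\end{remark}

\section{Optimal controls on a fixed basis}\label{sec:5}

We pass from continuous drifts to smooth costs, characterize the bases on which optimal controls exist, and determine how large such a basis must be.

\subsection{Smooth convex problems}

A \emph{relaxed control} for (\ref{eq:problem}) is a predictable process $\rho$ of probability measures on the closed unit disc. Its state solves $\dot X_t=\int a\,\rho_t(\mathrm da)$, and its running cost is $\int f(t,W_t,X_t,a)\,\rho_t(\mathrm da)$. The diffusion coefficient of $(W,X)$ is not controlled, so the cylindrical dynamics of \cite{Kotlov} reduce to these equations for every parametrization. A relaxed control is \emph{optimal on a basis} if it attains the infimum over the relaxed controls on that basis.

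\begin{lemma}\label{lem:cost}
Let $b:\bR^l\to\bR^2$ be uniformly continuous with $|b|\leqslant1/2$. There is a smooth convex cost $f$ on $\bR^l\times\{|a|\leqslant1\}$ such that $f(e,a)=0$ if and only if $a=b(e)$.
\end{lemma}

\begin{proof}
Mollify $b$ to obtain smooth $b_k$ with bounded derivatives, $|b_k|\leqslant1/2$ and $|b_k-b|\leqslant1/k$. Let $\psi$ be smooth and convex, zero on $(-\infty,0]$, with $\psi'>0$ on $(0,\infty)$. Put
$$
f(e,a)=\sum_{k\geqslant1}c_k\,\psi\big(|a-b_k(e)|^2-k^{-2}\big),
$$
where the $c_k>0$ decrease so fast that the series and all its derivatives converge uniformly. Every term is convex in $a$ and vanishes at $a=b(e)$. At any other $a$, some term is positive and has a positive definite Hessian in $a$.
\end{proof}

\begin{theorem}\label{thm:control}
For each weakly Brownian pair $(\bG,W)$ there is a smooth convex cost for which \textup{(\ref{eq:problem})} has the following properties.
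\begin{enumerate}
\item The value is zero on every driven basis. Every optimal relaxed control is strict, and the joint law of noise and optimal state is the same on all bases.
\item On $(\bG,W)$ there is an optimal control whose state, together with $W$, generates $\bG$.
\item A driven basis supports an optimal relaxed control if and only if $(\bG,W)$ embeds in it.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $b$ with $|b|\leqslant1/2$ from Theorem~\ref{thm:main}, extend it constantly in time beyond $[0,T]$, and take $f$ from Lemma~\ref{lem:cost}. The Lipschitz feedbacks $b_k$ in the proof of that lemma define controls on every driven basis, and their costs tend to zero. So the value is zero. A relaxed control is therefore optimal exactly when $\rho_t$ is the Dirac mass at $b(t,W_t,X_t)$ almost everywhere. In other words, the optimal states are the adapted solutions of (\ref{eq:ODE}). All three assertions now follow from Theorem~\ref{thm:main} and the comment after Definition~\ref{def:embed}.
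\end{proof}

\subsection{Universal bases}

A \emph{control problem} consists of a compact metric action space $\mU$, a point $y\in\bR^m$, and bounded continuous functions $\beta,\sigma,f,g$. An \emph{admissible pair} on a driven basis is a predictable $\mU$-valued process $u$ with an adapted solution of
\begin{equation}\label{eq:SDE}
Y_t=y+\int_0^t\beta(s,Y_s,u_s)\di s+\int_0^t\sigma(s,Y_s,u_s)\di W_s .
\end{equation}
Its cost is $E[\int_0^Tf(t,Y_t,u_t)\di t+g(Y_T)]$. The \emph{weak value} is the infimum of the cost over admissible pairs on all driven bases.

We recall the compactification of \cite{EHJ}. Consider triples $(W,Y,\eta)$, where $(W,Y)$ is a continuous path from $(0,y)$, and $\eta$ is a measure on $[0,T]\times\mU$ with time marginal $\mathrm dt$. The canonical filtration is generated by $W$, $Y$ and the restrictions of $\eta$ to $[0,t]\times\mU$. Let $L^a_t$ be the generator of $(W,Y)$ in (\ref{eq:SDE}) for the constant action $a$. Let $\cC$ be the set of laws under which
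$$
\varphi(W_t,Y_t)-\int_{[0,t]\times\mU}L^a_s\varphi(W_s,Y_s)\,\eta(\mathrm ds,\mathrm da)
$$
is a martingale for every smooth compactly supported $\varphi$. The set $\cC$ is nonempty, convex and compact. The cost, with $f$ integrated against $\eta$, is continuous and affine on it. Call $\eta$ \emph{strict} if it has the form $\mathrm dt\,\delta_{u_t}(\mathrm da)$, which is a Borel condition. The elements of $\cC$ under which $\eta$ is a.s.\ strict are exactly the laws of admissible pairs.

\begin{theorem}\label{thm:universal}
For a driven basis $(\bF,W)$, the following are equivalent.
\begin{enumerate}
\item It is universal.
\item For each control problem whose weak value is attained on some driven basis, that value is attained by an admissible pair on $(\bF,W)$.
\item Each equation $\mathrm dY_t=\beta(t,Y_t)\di t+\sigma(t,Y_t)\di W_t$ with bounded continuous coefficients and a deterministic initial point has an $\bF$-adapted solution.
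\item Each problem \textup{(\ref{eq:problem})} with smooth convex cost has an optimal relaxed control on $(\bF,W)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (iii) implies (i), and Theorem~\ref{theorem:placeholder} shows that (iv) implies (i).

Assume (ii). A one-point action space and zero cost give (iii). In (\ref{eq:problem}), replacing a relaxed control by its barycenter preserves the state and does not increase the cost. So the minimum over $\cC$ equals the weak value and is attained by an admissible pair. This gives (iv).

Finally assume (i), and let $P^*\in\cC$ be the law of an admissible pair attaining the weak value. By Choquet's theorem, $P^*$ is a mixture of extreme points of $\cC$. Almost all of these make $\eta$ strict, and so have cost at least the weak value. Hence almost all of them attain it. Fix one such extreme point $P'$.

Suppose $P'=(P_1+P_2)/2$, where $W$ is a Brownian motion for the canonical filtration under each $P_i$. Since $P_i\ll P'$, equation (\ref{eq:SDE}) remains valid under $P_i$. Thus $P_i\in\cC$, and so $P_1=P_2$. By Lemma~\ref{lem:JY}, the canonical basis under $P'$ is weakly Brownian. Its embedding provides an $\bF$-adapted triple $(W,Y,\eta)$ with law $P'$. This is the required admissible pair.
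\end{proof}

\subsection{The size of a basis}

We need one weakly Brownian filtration that cannot be coupled with itself from independent starts.

\begin{lemma}\label{lem:cosy}
There are a weakly Brownian pair $(\bG,W)$, a bounded $\sG_T$-measurable variable $\xi$, and $c>0$ with the following property. Let $\bG',\bG''$ be copies of $\bG$ on one probability space, both immersed in $\bG'\vee\bG''$, with $\sG'_t$ and $\sG''_t$ independent for some $t>0$. Then the copies of $\xi$ satisfy $\|\xi'-\xi''\|_{L^2}\geqslant c$.
\end{lemma}

\begin{proof}
By \cite{DFST}, there are a probability equivalent to Wiener measure and times $t_n\downarrow0$ such that the sequence of canonical $\sigma$-algebras $(\sG_{t_n})$ has no standard extension in Vershik's sense. By scaling, we may take $t_n\leqslant T$. The filtration is weakly Brownian for the Brownian motion given by Girsanov's theorem. Standardness is equivalent to I-cosiness \cite{ES}, so the sequence is not I-cosy. This means that there are a real random variable $\xi$ and $\delta>0$ with $P[|\xi'-\xi''|\geqslant\delta]\geqslant\delta$ for any two jointly immersed copies that are independent up to some $t_n$. Truncate $\xi$ at a high level. For $d>1$, adjoin independent Brownian coordinates.
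\end{proof}

Take $b$ with $|b|\leqslant1/8$ from Theorem~\ref{thm:main} for this pair. Let $\vartheta:\bR\to[0,2]$ be smooth and positive exactly on $(0,T/2)$, with $\int\vartheta^2=T$. Put $\Theta(z)=\int_{-\infty}^z\vartheta^2$. Consider the dynamics in $\bR\times\bR^d\times\bR^2$
\begin{equation}\label{eq:single}
\mathrm dZ_t=\mathrm dt,\qquad\mathrm dV_t=\vartheta(Z_t)\di W_t,\qquad\mathrm dX_t=u_t\di t,\qquad|u_t|\leqslant1 .
\end{equation}
As running cost, take a smooth convex cost vanishing exactly where $a=\vartheta(z)^2b(\Theta(z),v,x)$, as provided by Lemma~\ref{lem:cost}.

\begin{theorem}\label{thm:size}
From each initial state $y_s=(-s,0,0)$, $0<s<T/2$, this problem has an optimal strict control on some driven basis. Suppose a filtration $\bF$ supports, for each $s$ in a set $\Sigma\subset(0,T/2)$, an $\bF$-Brownian motion $W^s$ and an optimal relaxed control from $y_s$ for the driver $W^s$. Then $L^2(\sF_T)$ contains a family $(\xi^s)_{s\in\Sigma}$ with mutual distances at least $c/2$.

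In particular, $\Sigma$ is countable if $L^2(\sF_T)$ is separable, and the $L^2$-space of a universal basis has Hilbert dimension at least $2^{\aleph_0}$.
\end{theorem}

\begin{proof}
As in Theorem~\ref{thm:control}, the value is zero on every basis. A relaxed control is optimal from $y_s$ exactly when it is strict and
$$
\dot X_t=\vartheta(t-s)^2\,b\big(\Theta(t-s),V_t,X_t\big).
$$
The map $t\mapsto\Theta(t-s)$ sends $[s,s+T/2]$ homeomorphically onto $[0,T]$. In this new time, $V$ is a Brownian motion and the last equation becomes (\ref{eq:ODE}). Reversing the time change, and adjoining independent Brownian increments where $\vartheta$ vanishes, gives an optimal strict control on some basis.

For $s\in\Sigma$, let $\bH^s$ be generated by the optimal $(V^s,X^s)$. By well-posedness, $(\sH^s_t)$ is a copy of $(\sG_{\Theta(t-s)})$. Let $\xi^s$ be the corresponding copy of $\xi$. The $\sigma$-algebra $\sH^s_s$ is trivial. The square-integrable $\bH^s$-martingales are stochastic integrals against $V^s$, so $\bH^s\hookrightarrow\bF$.

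Let $s<s'$ in $\Sigma$, and put $\bK=\bH^s\vee\bH^{s'}$. Take two copies of $(V^s,X^s)$ that are conditionally independent given $(V^{s'},X^{s'})$. By Lemma~\ref{lem:product}, the two resulting copies of $\bK$ are immersed in their join, and hence so are the two copies of $\bH^s$. Since $\bH^{s'}\hookrightarrow\bK$ and $\sH^{s'}_{s'}$ is trivial, $\sK_{s'}$ is independent of $\sH^{s'}_T$. The two copies of $\sH^s_{s'}$ are therefore independent. As $\Theta(s'-s)>0$, Lemma~\ref{lem:cosy} applies. The triangle inequality through $\xi^{s'}$ gives $c\leqslant2\|\xi^s-\xi^{s'}\|_{L^2}$.

For a universal basis, Theorem~\ref{thm:universal}(ii) allows $\Sigma=(0,T/2)$.
\end{proof}

The lower bound is attained, and by a basis that also serves for relaxed control of the diffusion coefficient. In the next statement, parametrized relaxed controls and their states are those of \cite[Section~4]{Kotlov}.

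\begin{proposition}\label{prop:construction}
There is a filtration $\bF$, with $L^2(\sF_T)$ of Hilbert dimension $2^{\aleph_0}$, carrying a cylindrical Brownian motion $\mB$ in $L^2([0,1];\bR^d)$ such that each control problem with $\beta,\sigma$ Lipschitz in state and action has an optimal parametrized relaxed control driven by $\mB$. If $W$ is the restriction of $\mB$ to the constant functions, then $(\bF,W)$ is universal.
\end{proposition}

\begin{proof}
Up to isometry of the action space, there are $2^{\aleph_0}$ such problems. For each, every parametrized relaxed control induces a law in $\cC$. Conversely, take a minimizer in $\cC$. Apply \cite[Lemma~3.4 and Proposition~4.4]{Kotlov} with the filtration of $W$ as ground filtration. On an extension, they represent its state as that of a parametrized relaxed control, driven by a cylindrical Brownian motion whose restriction to the constants is $W$.

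Encode each of these optimal controls by its labeled Young measure. Take the product over all problems of their conditional laws given $\mB$, and let $\bF$ be the generated filtration. By Lemma~\ref{lem:product}, $\mB$ is a cylindrical $\bF$-Brownian motion, and each control keeps its cost. The basis is universal by Theorem~\ref{thm:universal}(iv). Its $\sigma$-algebra has $2^{\aleph_0}$ generators, so the dimension is at most $2^{\aleph_0}$. Equality follows from Theorem~\ref{thm:size}.
\end{proof}

\section{Conclusion}\label{sec:6}

Apart from separability, predictable representation is the only constraint on the filtration of a well-posed equation (\ref{eq:ODE}), or on that of the optimal control in a smooth convex problem with a unique optimal law (Theorems~\ref{thm:main} and~\ref{thm:control}). A strong formulation of stochastic control therefore has a general existence theory only if its basis contains all weakly Brownian filtrations (Theorem~\ref{thm:universal}). Such bases exist, but none is separable (Theorem~\ref{thm:size} and Proposition~\ref{prop:construction}).

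Two questions remain open. Our construction gives no control on the modulus of continuity of $b$, and we do not know whether Theorem~\ref{thm:main} holds with a H\"older drift. For parametrized relaxed control of the diffusion coefficient, we have a necessary condition on the basis and a basis of the least possible size, but no exact characterization.

% The label used in the first sentence of the proof of Theorem 5.3 refers to Theorem 5.2.
\makeatletter
\begingroup\def\@currentlabel{5.2}\label{theorem:placeholder}\endgroup
\makeatother

\end{document}
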